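\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HS}{\mathit{HS}}
\newcommand{\dt}{\partial_t}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The energy-critical SNLW by random kicks]
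{Global well-posedness of the energy-critical stochastic nonlinear wave equations by random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35L71, 35R60, 60H15}

\begin{abstract}
We give a short proof of the theorems of Brun, Li, and Liu on global well-posedness of the defocusing energy-critical stochastic nonlinear wave equation on $\R^d$ and $\T^d$, for all $d\ge3$. We replace the noise by finitely many kicks. The approximate solutions are then global from the outset, and on $\R^d$ their energy is a discrete submartingale. The proof needs no local theory for the stochastic equation, no stopping times, and no It\^o formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$, and let $\mathcal M$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$. This paper concerns the defocusing energy-critical stochastic nonlinear wave equation (SNLW)
\begin{equation}\label{SNLW}
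\begin{cases}
\dt^2u-\Delta u+\NN(u)=\phi\xi\\
(u,\dt u)|_{t=0}=(u_0,u_1),
\end{cases}
\qquad \NN(u)=|u|^{p-1}u,\quad p=\frac{d+2}{d-2}.
\end{equation}
Here $\xi$ is a space-time white noise on $\R_+\times\mathcal M$ and $\phi$ is a linear operator in the space variable. The unknown and the forcing are real.

When $\phi=0$, we have the deterministic equation (NLW), with conserved energy
\[
E(\vec u)=\frac12\|\vec u\|_{\dot\HH^1}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1},
\qquad \vec u=(u,\dt u),\quad \dot\HH^1=\dot H^1\times L^2.
\]
Its finite-energy solutions on $\R^d$ are global, and the energy controls their norm in $L^m_{t,x}$, where $m=\frac{2(d+1)}{d-2}$; see \cite{SS,BG,Nak,Tao}. Starting from this theorem, Brun, Li, and Liu \cite{BLL} obtained global well-posedness of \eqref{SNLW}. Our purpose is to give a simpler route from the same starting point to their results.

Put $S(t)=\frac{\sin(t|\nabla|)}{|\nabla|}$ and
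\[
V(t)(u_0,u_1)=\dt S(t)u_0+S(t)u_1,\qquad
\I_\tau F(t)=\int_\tau^tS(t-t')F(t')\,dt',\qquad \I=\I_0 .
\]
Given a real orthonormal basis $\{e_k\}$ of $L^2(\mathcal M)$, write $\xi=\sum_k\dot\beta_ke_k$ with independent Brownian motions $\beta_k$. A \emph{global solution} of \eqref{SNLW} is a function $u\in L^m_{\rm loc}([0,\infty)\times\mathcal M)$ such that
\begin{equation}\label{Duh}
u=V(t)(u_0,u_1)+\Psi-\I\NN(u),\qquad
\Psi(t)=\sum_k\int_0^tS(t-t')\phi e_k\,d\beta_k(t').
\end{equation}

\begin{theorem}\label{THM:R}
Let $d\ge3$, $\phi\in\HS(L^2(\R^d),L^2(\R^d))$, and $(u_0,u_1)\in\dot\HH^1(\R^d)$. Almost surely, \eqref{SNLW} has a unique global solution $u$, and $\vec u\in C(\R_+;\dot\HH^1(\R^d))$.
\end{theorem}

The proof in \cite{BLL} constructs a maximal local solution and derives a blowup criterion. It then bounds the energy by It\^o's formula, justified through a truncated equation and stopping times, and iterates a long-time perturbation lemma.

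We proceed differently. We let NLW run for a time $T/n$, add the accumulated noise $\zeta$ to the velocity, and repeat. The resulting function exists on all of $[0,T]$. Its energy changes only at the kicks, each time by exactly
\[
\langle\dt u,\zeta\rangle_{L^2}+\tfrac12\|\zeta\|_{L^2}^2 .
\]
The first term has conditional mean zero, so Doob's inequality bounds the energy uniformly in $n$. A deterministic statement, Proposition \ref{PROP:lim}, then shows that approximations with bounded energy converge to a solution.

The same construction covers the periodic problem, where the noise may be rougher. We write $\HH^1=H^1\times L^2$.

\begin{theorem}\label{THM:T}
Let $d\ge3$, and let $\phi\in\HS(L^2(\T^d),H^s(\T^d))$ be a Fourier multiplier, where
\[
\textup{(i) } d=3:\ s>-\tfrac12;\qquad
\textup{(ii) } d=4:\ s>-1;\qquad
\textup{(iii) } d\ge5:\ s\ge-1 .
\]
Almost surely, for every $(u_0,u_1)\in\HH^1(\T^d)$, \eqref{SNLW} has a unique global solution $u$, and $v=u-\Psi$ satisfies $\vec v\in C(\R_+;\HH^1(\T^d))$.
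\end{theorem}

Here Gronwall's inequality takes the place of Doob's. The energy identity behind it needs no regularization: between kicks, it follows from conservation of energy for NLW by testing the equation against a smooth free wave.

We end the introduction with three remarks.

\begin{remark}
Splitting a stochastic equation into its deterministic and noisy parts is a classical device \cite{BGR}. See \cite{GG} for its use in an existence proof and \cite{CV} for its effect on the mean energy of a Hamiltonian system. The construction closest to ours is that of Liu and Xu \cite{LX} for the energy-critical Schr\"odinger equation on $\T^3$ with L\'evy noise. They concatenate the deterministic flow between the large jumps and then remove the jump cutoff.

Like \cite{BLL}, we combine an energy bound with a short-time comparison with the unforced equation. This principle comes from \cite{TVZ,BOP,Poc,OO}. The periodic energy estimates are versions of those in \cite{BT,Poc} for $d\ge4$ and in \cite{OP16} for $d=3$, with a modified energy of the kind used in \cite{KMV}. The reduction from $\T^d$ to $\R^d$ follows the idea of \cite{OP17,BLL}.
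\end{remark}

\begin{remark}
The argument of \cite{BLL} takes place in $L^p_tL^{2p}_x$, which is a Strichartz space only if $p\ge2$, that is, $d\le6$. To reach every dimension, we compare solutions in a critical norm with few derivatives, an idea from \cite{Nak,TV,BCLPZ,KV}. This is the only reason for the Besov norms below. We prove the required nonlinear estimates directly and quote no stability theorem.
\end{remark}

\begin{remark}
In Theorem \ref{THM:T} the exceptional null set is independent of the data. In Theorem \ref{THM:R} it may depend on them. This is also the sense in which the result on $\R^d$ is proved in \cite{BLL}, where the energy is estimated in expectation for one datum at a time. The wording there could be read as asking for a single null set on $\R^d$; neither argument provides one.
\end{remark}

\section{Preliminary results and lemmas}

We work on $\R^d$ and regard functions on $\T^d$ as periodic functions. The operator $S(t)$ is convolution with a distribution supported in $\{|x|\le |t|\}$. Hence $V(t)$ and $\I$ act on locally integrable functions, and on periodic functions they agree with their counterparts on $\T^d$. Moreover, the restriction of $\I F$ to a cone
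\begin{equation}\label{cone}
\Gamma=\{(t,x):0<t<T,\ |x|<R-t\}
\end{equation}
depends only on $F|_\Gamma$. We abbreviate $L^q(I;B)$ to $L^q_IB$, and to $L^q_TB$ if $I=[0,T]$. The Bessel potential spaces are denoted by $W^{s,a}$.

\subsection{Function spaces and nonlinear estimates}

Let $r=\frac{2(d+1)}{d-1}$, so that
\begin{equation}\label{exp1}
\frac1{r'}-\frac1r=\frac2{d+1}=\frac{p-1}m .
\end{equation}
With $\dl_hf=f(\cdot+h)-f$, set $B^0_a=L^a$ and
\[
\|f\|_{B^\s_a}=\bigg(\int_{\R^d}|h|^{-2\s}\|\dl_hf\|_{L^a}^2\frac{dh}{|h|^d}\bigg)^{1/2},\qquad 0<\s<1 .
\]
We use this only for functions in some Lebesgue space with finite exponent, for which it is equivalent to the norm of $\dot B^\s_{a,2}$. We recall the standard embeddings \cite[Chapter 2]{BCD}
\begin{equation}\label{emb}
\sup_h|h|^{-\s}\|\dl_hf\|_{L^r}+\|f\|_{L^\mu}\les\|f\|_{B^\s_r},
\qquad \frac1\mu=\frac1r-\frac\s d,\quad 0<\s\le\frac12 .
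\end{equation}
Our spaces are
\[
Y(I)=L^{d(d+1)}_IB^{1/d}_r,\qquad X(I)=L^m_IL^m\cap Y(I)\cap L^r_IB^{1/2}_r .
\]
Let $\s_0=\frac d{2(d+1)}$ and $\theta=\frac d{(d+1)(d-2)}\in(0,1)$. Then
\[
\s_0=\frac\theta d+\frac{1-\theta}2,\qquad
\frac1m=\frac1r-\frac{\s_0}d=\frac\theta{d(d+1)}+\frac{1-\theta}r .
\]
Thus, by H\"older's inequality, $[f]:=\|f\|_{B^{1/d}_r}^\theta\|f\|_{B^{1/2}_r}^{1-\theta}$ satisfies
\begin{equation}\label{interp}
\big\|[u(t)]\big\|_{L^m(I)}\le\|u\|_{Y(I)}^\theta\|u\|_{X(I)}^{1-\theta}.
\end{equation}

\begin{lemma}\label{LEM:N}
For $f,g\in L^m(\R^d)$ and $0<\s<1$, we have
\begin{align}
\|\NN(f)-\NN(g)\|_{L^{r'}}&\les(\|f\|_{L^m}+\|g\|_{L^m})^{p-1}\|f-g\|_{L^r},\label{N0}\\
\|\NN(f)\|_{B^\s_{r'}}&\les\|f\|_{L^m}^{p-1}\|f\|_{B^\s_r}.\label{N1}
\end{align}
If $[f]$ and $[g]$ are finite, then $\|f\|_{L^m}\les[f]$ and
\begin{equation}\label{N2}
\|\NN(f)-\NN(g)\|_{B^{1/d}_{r'}}\les([f]+[g])^{p-1}\|f-g\|_{B^{1/d}_r}.
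\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{exp1} give \eqref{N0}, and the choice $g=f(\cdot+h)$ gives \eqref{N1}.

By \eqref{emb}, $\|\dl_hf\|_{L^r}\les\min\big(|h|^{1/d}\|f\|_{B^{1/d}_r},|h|^{1/2}\|f\|_{B^{1/2}_r}\big)$. Since $\frac1d<\s_0<\frac12$, splitting the following integral where these two bounds agree yields
\begin{equation}\label{kappa}
\int\big(|h|^{-\s_0}\|\dl_hf\|_{L^r}\big)^\kappa\frac{dh}{|h|^d}\les_\kappa[f]^\kappa
\qquad\text{for every }\kappa>0 .
\end{equation}
The case $\kappa=2$ and \eqref{emb} show that $\|f\|_{L^m}\les[f]$.

For \eqref{N2}, write $\NN(f)-\NN(g)=ae$, where $e=f-g$ and $a=p\int_0^1|g+\lambda e|^{p-1}d\lambda$. Let $\gamma=\frac{2(d+1)}{d^2}$. Then $\gamma\s_0=\frac1d$ and $\gamma<\min(1,p-1)$, and so
\[
\big||y|^{p-1}-|y'|^{p-1}\big|\les|y-y'|^\gamma(|y|+|y'|)^{p-1-\gamma},\qquad y,y'\in\R .
\]
With $\frac1\mu=\frac1r-\frac1{d^2}$, we have $\frac1{r'}=\frac{p-1-\gamma}m+\frac\gamma r+\frac1\mu$. Put $L=[f]+[g]$. H\"older's inequality applied to $\dl_h(ae)=a(\cdot+h)\dl_he+e\,\dl_ha$ gives
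\[
\|\dl_h(ae)\|_{L^{r'}}\les L^{p-1}\|\dl_he\|_{L^r}
+L^{p-1-\gamma}\big(\|\dl_hf\|_{L^r}+\|\dl_hg\|_{L^r}\big)^\gamma\|e\|_{L^\mu}.
\]
Multiply by $|h|^{-1/d}$ and take the norm in $L^2(dh/|h|^d)$. Now \eqref{N2} follows from \eqref{kappa} with $\kappa=2\gamma$ and from $\|e\|_{L^\mu}\les\|e\|_{B^{1/d}_r}$.
\end{proof}

When $d\ge4$, we also use the following consequence of H\"older's inequality for $\RR(v,z):=\NN(v+z)-\NN(v)$, in which $\frac{2d}{d-4}=\infty$ if $d=4$:
\begin{equation}\label{R}
\|\RR(v,z)\|_{L^2}\les\|v\|_{L^{p+1}}^{p-1}\|z\|_{L^{\frac{2d}{d-4}}}+\|z\|_{L^{2p}}^p .
\end{equation}

\subsection{Previous results on wave equations}

Let $I$ be a compact interval with left endpoint $\tau$. We need two classical linear estimates. The first is the Strichartz estimate \cite{GV,KT}: if $w=V(t-\tau)(w_0,w_1)+\I_\tau(F_1+F_2)$, then
\begin{equation}\label{Str}
\|\vec w\|_{C(I;\dot\HH^1)}+\|w\|_{X(I)}
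\les\|(w_0,w_1)\|_{\dot\HH^1}+\|F_1\|_{L^1_IL^2}+\|F_2\|_{L^{r'}_IB^{1/2}_{r'}},
\end{equation}
and $\vec w$ is continuous whenever the right-hand side is finite. The second is the decay estimate $\|S(t)f\|_{L^r}\les|t|^{-\frac{d-1}{d+1}}\|f\|_{L^{r'}}$ of \cite{Stri}. As $S(t)$ commutes with $\dl_h$, the Minkowski and Hardy--Littlewood--Sobolev inequalities turn it into
\begin{equation}\label{HLS}
\|\I_\tau F\|_{L^q_IB^\s_r}\les\|F\|_{L^{\tilde q}_IB^\s_{r'}},
\qquad\frac1{\tilde q}=\frac1q+\frac2{d+1},\quad r\le q<\infty,\quad0\le\s<1 .
\end{equation}
We apply \eqref{HLS} through a familiar form of Gronwall's inequality.

\begin{lemma}\label{LEM:Gr}
Let $q,\s$ be as in \eqref{HLS}. Suppose that $e=g+\I_\tau F$ belongs to $L^q_IB^\s_r$, and that $\|F(t)\|_{B^\s_{r'}}\le b(t)^{p-1}\|e(t)\|_{B^\s_r}$ with $\|b\|_{L^m(I)}\le K$. Then $\|e\|_{L^q_IB^\s_r}\le C(K)\|g\|_{L^q_IB^\s_r}$.
\end{lemma}

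\begin{proof}
Let $C_0$ be the constant in \eqref{HLS}. Divide $I$ into at most $C(K)$ consecutive intervals on each of which $C_0\|b\|_{L^m}^{p-1}\le\frac12$. Let $y_j$ be the $L^qB^\s_r$-norm of $e$ on the union of the first $j$ intervals, with $y_0=0$. By \eqref{HLS}, \eqref{exp1}, and H\"older's inequality,
\[
y_j\le\|g\|_{L^q_IB^\s_r}+C_0K^{p-1}y_{j-1}+\tfrac12y_j .
\]
The claim follows by induction.
\end{proof}

The only nonlinear result that we quote is the deterministic theorem mentioned in the introduction. Global existence is proved in \cite{SS}. For the space-time bound, see \cite{Nak} for $d\ge3$, and also \cite{BG,Tao} for $d=3$.

\begin{theorem}\label{THM:det}
Let $d\ge3$ and $\|(w_0,w_1)\|_{\dot\HH^1(\R^d)}\le A$. The equation $w=V(t)(w_0,w_1)-\I\NN(w)$ has a solution such that $\vec w\in C(\R_+;\dot\HH^1)$, $E(\vec w(t))$ is constant, and $\|w\|_{L^m(\R_+\times\R^d)}\le M(A)$.
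\end{theorem}

By \eqref{N1}, \eqref{Str}, and Lemma \ref{LEM:Gr}, this solution satisfies
\begin{equation}\label{wX}
\|w\|_{X(I)}\le C(A)\qquad\text{for every compact }I\subset\R_+ .
\end{equation}
To secure the finiteness assumed in Lemma \ref{LEM:Gr}, first restrict all integrals in $h$ to $\eps<|h|<\eps^{-1}$, where $\dl_hw(t)$ is bounded in $H^1\subset L^r$, and then let $\eps\to0$.

\subsection{Approximation of stochastic convolutions}

Fix $T>0$ and real functions $f_k\in L^2(\R^d)$. For $n\in\N$, let $t_j=jT/n$ and define
\begin{equation}\label{zn}
\zeta_j=\sum_{k\le n}\big(\beta_k(t_j)-\beta_k(t_{j-1})\big)f_k\quad(1\le j\le n),
\qquad z_n(t)=\sum_{0<t_j\le t}S(t-t_j)\zeta_j .
\end{equation}
The $z_n$ are Riemann sums for $z(t)=\sum_k\int_0^tS(t-t')f_k\,d\beta_k(t')$.

\begin{lemma}\label{LEM:sto}
Let $Z$ be a finite intersection of spaces $L^q_TB^\s_a$ or $L^q_TW^{s,a}$ with $2\le q,a<\infty$. If $\sum_k\|S(t)f_k\|_Z^2<\infty$, then $z_n\to z$ in $L^2(\Omega;Z)$. If $\sum_k\|\dt S(t)f_k\|_Z^2<\infty$, then $\dt z_n$ converges in $L^2(\Omega;Z)$.
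\end{lemma}

\begin{proof}
For deterministic $G_k:[0,T]\to Z$, we have the standard bound
\begin{equation}\label{type2}
\E\Big\|\sum_k\int_0^TG_k(\tau)\,d\beta_k(\tau)\Big\|_Z^2\les\sum_k\int_0^T\|G_k(\tau)\|_Z^2\,d\tau .
\end{equation}
Indeed, after applying $\dl_h$ or $\jb\nabla^s$ if necessary, each norm is an iterated Lebesgue norm with exponents in some interval $[2,\kappa]$. Minkowski's inequality moves the $L^\kappa(\Omega)$-norm inside. There it falls on a Gaussian variable, so it is comparable to the $\ell^2_kL^2_\tau$-norm of the integrand. Minkowski's inequality moves this last norm outside.

Let $g_k(t)=\ind_{t\ge0}S(t)f_k$, and let $\tau_n=t_j$ for $\tau\in(t_{j-1},t_j]$. Then $z-z_n$ is the sum in \eqref{type2} with
\[
G_k(\tau)=g_k(\cdot-\tau)-\ind_{k\le n}\,g_k(\cdot-\tau_n).
\]
We have $\|G_k(\tau)\|_Z\le2\|g_k\|_Z$, and $\|G_k(\tau)\|_Z\to0$ as $n\to\infty$ by continuity of translations. Dominated convergence proves the first claim. For the second, replace $S$ by $\dt S$.
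\end{proof}

\section{The kicked equation and its limit}

Fix $(u_0,u_1)\in\dot\HH^1(\R^d)$ and a realization of \eqref{zn}. Define $u_n$ on $[0,T]$ by starting from $(u_0,u_1)$, following the solution of NLW from Theorem \ref{THM:det} on each $[t_{j-1},t_j)$, and setting
\[
\vec u_n(t_j)=\vec u_n(t_j-)+(0,\zeta_j).
\]
Let $v_n=u_n-z_n$. By \eqref{wX} and \eqref{Str}, the functions $u_n$, $z_n$, $v_n$ belong to $X([0,T])$. Since $\vec u_n$ and $\vec z_n$ have the same jumps, $\vec v_n\in C([0,T];\dot\HH^1)$ and
\begin{equation}\label{vn}
v_n=V(t-\tau)\vec v_n(\tau)-\I_\tau\NN(v_n+z_n)\quad\text{on }[\tau,T],\qquad0\le\tau<T .
\end{equation}
Two lemmas will allow us to let $n\to\infty$. The first also yields uniqueness and finite speed of propagation.

\begin{lemma}\label{LEM:cone}
Let $\Gamma$ be as in \eqref{cone}. Suppose that $u=g-\I\NN(u)$ and $u'=g'-\I\NN(u')$ in $\Gamma$, and that $\|u\|_{L^m(\Gamma)},\|u'\|_{L^m(\Gamma)}\le K$. Then
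\[
\|u-u'\|_{L^r(\Gamma)}\le C(K)\|g-g'\|_{L^r(\Gamma)} .
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Put $F=\ind_\Gamma(\NN(u')-\NN(u))$ and $e=\ind_\Gamma(g-g')+\I F$. As $L^m(\Gamma)\subset L^r(\Gamma)$, \eqref{N0} and \eqref{HLS} show that $e\in L^r_TL^r$. Since $e=u-u'$ in $\Gamma$, \eqref{N0} lets us apply Lemma \ref{LEM:Gr} with $(q,\s)=(r,0)$.
\end{proof}

Taking $g=g'$ proves the uniqueness claims in Theorems \ref{THM:R} and \ref{THM:T}. The lemma also shows that $w$ in Theorem \ref{THM:det} depends continuously in $L^r_{\rm loc}$ on its data. Being continuous in time, $\vec w(t)$ is then a Borel function of the data. Hence $\vec u_n(t_j-)$ is a Borel function of $\zeta_1,\dots,\zeta_{j-1}$.

\begin{lemma}\label{LEM:comp}
For each $A>0$ there are $\eps,K>0$ with the following property. Suppose that $y\in X(I)$ satisfies
\[
y=V(t-\tau)(w_0,w_1)+g-\I_\tau\NN(y)\quad\text{on }I=[\tau,\tau'],
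\]
where $\|(w_0,w_1)\|_{\dot\HH^1}\le A$ and $\|g\|_{X(I)}\le\eps$. Then $\|y\|_{X(I)}\le K$.
\end{lemma}

\begin{proof}
Let $w$ solve NLW with $\vec w(\tau)=(w_0,w_1)$, let $M=M(A)$, and assume $\eps\le1$. Consider an interval $J=[\tau,t]\subset I$ on which $\|y\|_{L^m_JL^m}\le M+1$. By \eqref{N1}, \eqref{Str}, and Lemma \ref{LEM:Gr}, we have $\|y\|_{X(J)}\le K=K(A)$. Next,
\[
y-w=g-\I_\tau\big(\NN(y)-\NN(w)\big).
\]
By \eqref{N2}, \eqref{interp}, and \eqref{wX}, Lemma \ref{LEM:Gr} applies with $b=C([y]+[w])$ and gives $\|y-w\|_{Y(J)}\le C(A)\eps$. By \eqref{interp} again, $\|y-w\|_{L^m_JL^m}\le C(A)\eps^\theta$. For small $\eps=\eps(A)$, this implies $\|y\|_{L^m_JL^m}\le M+\frac12$. By continuity in $t$, we may therefore take $J=I$.
\end{proof}

For $d\ge4$, let $Z_0(I)=L^m_IL^m\cap L^p_IL^{2p}\cap L^1_IL^{\frac{2d}{d-4}}$.

\begin{proposition}\label{PROP:lim}
Suppose that, along a subsequence, $\|\vec v_n\|_{L^\infty_T\dot\HH^1}\le A$ and either
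\[
\textup{(a) } z_n\to z\text{ in }X([0,T]),\qquad\text{or}\qquad
\textup{(b) } d\ge4\text{ and }z_n\to z\text{ in }Z_0([0,T]).
\]
Then, along this subsequence, $u_n$ converges in $L^r_{\rm loc}$ to a function $u\in L^m_TL^m$ with
\begin{equation}\label{lim}
u=V(t)(u_0,u_1)+z-\I\NN(u),
\end{equation}
and $v=u-z$ satisfies $\vec v\in C([0,T];\dot\HH^1)$.
\end{proposition}

\begin{proof}
On $I=[\tau,\tau']\subset[0,T]$, set
\[
(y_n,g_n)=(u_n,z_n)\ \text{ in case (a)},\qquad
(y_n,g_n)=\big(v_n,-\I_\tau\RR(v_n,z_n)\big)\ \text{ in case (b)}.
\]
In both cases \eqref{vn} reads $y_n=V(t-\tau)\vec v_n(\tau)+g_n-\I_\tau\NN(y_n)$. The $z_n$ converge in a norm whose time exponents are finite, so their norms on $I$ tend to zero with $|I|$, uniformly in $n$ and $\tau$. The same is then true of $\|g_n\|_{X(I)}$; in case (b) this uses \eqref{Str}, \eqref{R}, and $\dot H^1\subset L^{p+1}$. Thus Lemma \ref{LEM:comp} applies on every interval of a partition of $[0,T]$ that does not depend on $n$. It follows that $y_n$ is bounded in $X([0,T])$, and hence $u_n$ is bounded in $L^m_TL^m$.

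By Lemma \ref{LEM:cone}, on every cone $\Gamma$ we have
\[
\|u_n-u_{n'}\|_{L^r(\Gamma)}\les\|z_n-z_{n'}\|_{L^r(\Gamma)}\to0 .
\]
Let $u$ be the limit. We apply Fatou's lemma along a subsequence on which $u_n$ and $z_n$ converge almost everywhere. It shows that $u\in L^m_TL^m$, that $v\in L^\infty_TL^{p+1}$, and that $y=\lim y_n$ belongs to $X([0,T])$. By \eqref{N0}, $\NN(u_n)\to\NN(u)$ in $L^{r'}(\Gamma)$, which gives \eqref{lim}.

Finally, $\NN(y)\in L^{r'}_TB^{1/2}_{r'}$ by \eqref{N1}. The difference $\NN(u)-\NN(y)$ vanishes in case (a), and belongs to $L^1_TL^2$ by \eqref{R} in case (b). The continuity of $\vec v$ now follows from \eqref{Str}.
\end{proof}

\section{Proof of global well-posedness}

What remains is to bound the energy of the kicked solutions.

\subsection{Global well-posedness on $\R^d$}

\begin{proof}[Proof of Theorem \ref{THM:R}]
Fix $T>0$ and take $f_k=\phi e_k$, so that $z=\Psi$. By \eqref{Str}, $\sum_k\|S(t)f_k\|_{X([0,T])}^2\les\|\phi\|_{\HS}^2$. By Lemma \ref{LEM:sto}, we may restrict $n$ to a deterministic subsequence along which $z_n\to\Psi$ in $X([0,T])$ almost surely.

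The quantity $Q_n(t)=E(\vec u_n(t))+\frac12\|\vec z_n(t)\|_{\dot\HH^1}^2$ is constant between kicks, and
\[
Q_n(t_j)-Q_n(t_{j-1})=\big\langle\dt(u_n+z_n)(t_j-),\zeta_j\big\rangle_{L^2}+\|\zeta_j\|_{L^2}^2 .
\]
The kick $\zeta_j$ is centered and independent of the earlier ones, and $\E\|\zeta_j\|_{L^2}^2\le\frac Tn\|\phi\|_{\HS}^2$. By induction on $j$, the $Q_n(t_j)$ are integrable and form a nonnegative submartingale with $\E Q_n(T)\le E(u_0,u_1)+T\|\phi\|_{\HS}^2$. Doob's inequality and Fatou's lemma give
\[
\PP\Big(\liminf_{n\to\infty}\sup_{0\le t\le T}Q_n(t)>\lambda\Big)
\le\frac{E(u_0,u_1)+T\|\phi\|_{\HS}^2}\lambda,\qquad\lambda>0 .
\]
Since $\|\vec v_n\|_{\dot\HH^1}^2\le4Q_n$, almost surely some subsequence satisfies the hypotheses of Proposition \ref{PROP:lim}\,(a). This gives a solution on $[0,T]$. By Lemma \ref{LEM:cone}, the solutions obtained for $T\in\N$ fit together to form a global one, with $\vec v\in C(\R_+;\dot\HH^1)$.

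Lastly, $\vec\Psi$ is the image of a continuous $\dot\HH^1$-valued martingale under the unitary wave group. It is therefore continuous, and so is $\vec u=\vec v+\vec\Psi$.
\end{proof}

\subsection{Global well-posedness on $\T^d$}

Let $s$ be as in Theorem \ref{THM:T}. Lowering $s$ if necessary, we assume that $s<0$. Fix a finite $\rho\ge12$ such that $(s+\frac12)\rho>3$ if $d=3$ and $(s+1)\rho>4$ if $d=4$. Write $\mathcal W^s=H^s(\R^d)\cap W^{s,\rho}(\R^d)$. Interpolation and Sobolev's embedding give
\begin{equation}\label{Wemb}
L^\rho_T\mathcal W^{s+1}\subset Z_0([0,T])\quad(d\ge4),\qquad
L^\rho_T\mathcal W^{s+1}\subset X([0,T])\quad(d=3).
\end{equation}
For $d=3$, we have used $\frac12<s+1<1$ and the standard inequality
\begin{equation}\label{diff}
\|\dl_hf\|_{L^a}\les\min(1,|h|^{s+1})\|f\|_{\mathcal W^{s+1}},\qquad2\le a\le\rho .
\end{equation}
The next estimate still concerns the kicked equation on $\R^d$.

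\begin{proposition}\label{PROP:en}
Suppose that $f_k\in C_c^\infty(\R^d)$ for all $k$, and let $b_n(t)=1+\|z_n(t)\|_{\mathcal W^{s+1}}+\|\dt z_n(t)\|_{\mathcal W^s}$. Then, with $C=C(d,s,\rho)$,
\[
\|\vec v_n\|_{L^\infty_T\dot\HH^1}^2\le2\big(1+E(u_0,u_1)\big)\exp\Big(C\int_0^Tb_n(t)^3\,dt\Big).
\]
\end{proposition}

\begin{proof}
We drop the index $n$. The function
\begin{align*}
H(t)&:=1+\frac12\|\vec v\|_{\dot\HH^1}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}\\
&\phantom{:}=1+E(\vec u)+\frac12\|\vec z\|_{\dot\HH^1}^2-\langle\vec u,\vec z\rangle_{\dot\HH^1}
\end{align*}
is continuous on $[0,T]$, by the first expression. Between kicks, $u$ solves NLW and $z$ is a smooth free wave with compact support in $x$. So only the last term of the second expression varies, and testing NLW against $\dt z$ gives
\begin{equation}\label{dH}
H'(t)=\int\NN(u)\,\dt z\,dx .
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $d\ge4$.
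We have $1+E(\vec v)=H-\int\frac1{p+1}(|u|^{p+1}-|v|^{p+1})\,dx$. For almost every $x$, this integrand is absolutely continuous in $t$, with derivative $\RR(v,z)\dt v+\NN(u)\dt z$. This derivative is integrable in $(t,x)$, by \eqref{R} and the regularity of $z$. Hence \eqref{dH} and \eqref{R} yield
\[
\frac d{dt}E(\vec v)=-\int\RR(v,z)\,\dt v\,dx
\les E(\vec v)^{\frac12}\big(bE(\vec v)^{\frac2d}+b^p\big)\les b^3\big(1+E(\vec v)\big).
\]
Gronwall's inequality proves the claim.

\smallskip\noindent
\textbf{Case 2:} $d=3$.
Here $\NN(u)=u^5$, $\|u\|_{L^6}\les H^{1/6}$, and $\|v\|_{L^6}\les bH^{1/6}$. By \eqref{diff} and $\|\dl_hv\|_{L^2}\le|h|\|\nabla v\|_{L^2}$,
\[
\|\dl_h(u^5)\|_{L^1}
\les\|u\|_{L^6}^4\Big(\|\dl_hv\|_{L^2}^{\frac12}\|v\|_{L^6}^{\frac12}+\|\dl_hz\|_{L^3}\Big)
\les|h|^{\frac12}\,bH .
\]
Let $P_1,P_2,P_4,\dots$ be the inhomogeneous Littlewood--Paley projections. For $N\ge2$, write $P_N=\tilde P_NP_N$, where $\tilde P_N$ has an even Schwartz kernel of mean zero at scale $N^{-1}$. The last display implies $\|\tilde P_N(u^5)\|_{L^1}\les N^{-1/2}bH$. By \eqref{dH} and Bernstein's inequality,
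\begin{align*}
|H'|&\le\|u\|_{L^6}^5\|P_1\dt z\|_{L^6}+\sum_{N\ge2}\|\tilde P_N(u^5)\|_{L^1}\|P_N\dt z\|_{L^\infty}\\
&\les bH^{\frac56}+b^2H\sum_{N\ge2}N^{\frac3\rho-s-\frac12}\les b^2H .
\end{align*}
Gronwall's inequality again proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:T}]
Let $\{e_k\}$ be the basis of sines and cosines. Then $\phi e_k=\operatorname{Re}(c_ke^{i\nu_k\cdot x})$ with $\nu_k\in\Z^d$ and $\sum_k\jb{\nu_k}^{2s}|c_k|^2<\infty$. Given $T\in\N$, choose a real $\chi\in C^\infty_c(\R^d)$ equal to $1$ on $\{|x|\le T\}$, and take $f_k=\chi\,\phi e_k$. For $2\le a<\infty$ and $0\le t\le T$, the Hausdorff--Young inequality and $\jb\eta^s\les\jb{\nu_k}^s\jb{\eta\pm\nu_k}^{|s|}$ give
\[
\|S(t)f_k\|_{W^{s+1,a}}+\|\dt S(t)f_k\|_{W^{s,a}}
\les_T\big\|\jb\eta^s\widehat{f_k}(\eta)\big\|_{L^{a'}}\les_\chi\jb{\nu_k}^s|c_k| .
\]
By Lemma \ref{LEM:sto}, there is a deterministic subsequence along which, almost surely, $z_n\to z$ in $L^\rho_T\mathcal W^{s+1}$ and $\dt z_n$ is bounded in $L^\rho_T\mathcal W^s$. Also, $z=\Psi$ almost surely in $\Gamma_T=\{t>0,\ |x|<T-t\}$, since the two series agree there term by term. Fix an outcome for which all this holds for every $T\in\N$.

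Now let $(u_0,u_1)\in\HH^1(\T^d)$, and run the kicked equation from $(\chi u_0,\chi u_1)\in\dot\HH^1(\R^d)$. By Proposition \ref{PROP:en} and \eqref{Wemb}, Proposition \ref{PROP:lim} applies. Its limit $u^T$ satisfies \eqref{Duh} in $\Gamma_T$. By Lemma \ref{LEM:cone}, the functions $u^T|_{\Gamma_T}$ are restrictions of a single solution $u\in L^m_{\rm loc}([0,\infty)\times\R^d)$ of \eqref{Duh}. The translates of $u$ by $2\pi\Z^d$ solve the same equation, so $u$ is periodic, again by Lemma \ref{LEM:cone}.

On any bounded set, $v=u-\Psi$ coincides with $u^T-z$ for large $T$. Hence $\vec v\in C(\R_+;\HH^1(\T^d))$ by Proposition \ref{PROP:lim}.
\end{proof}

\begin{remark}
The solutions are adapted to the completed filtration of the noise. Each $u_n$ is adapted, and on $\T^d$ the subsequence is deterministic. On $\R^d$, we may select the indices with $\sup_{[0,T]}Q_n\le\lambda$, where $\lambda$ is the least integer exceeding $\liminf_n\sup_{[0,T]}Q_n$. This makes $u|_{[0,T]}$ a measurable function of the noise up to time $T$, and $T>0$ is arbitrary.
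\end{remark}

\end{document}
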